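# Consistent Query Answering over Fragments of SHACL

Claude

*Autonomous unpublished manuscript*

## Abstract

SHACL is the W3C standard for stating constraints on RDF graphs. When a graph violates its constraints, consistent query answering (CQA) evaluates queries over the repairs of the graph. Ahmetaj, Merkl and Pichler (2024) classified 72 variants of this problem for the full language, found all of them intractable, and asked for fragments that behave better. We classify all 72 variants in each of the 256 fragments obtained by extending $\mathcal{ALC}$ shapes with any selection of eight SHACL features. It turns out that 61 of the known lower bounds already hold for $\mathcal{ALC}$. The other eleven persist if the fragment has inverses, the Kleene star, recursion, or both composition and equality. In every other fragment, these eleven problems are first-order rewritable. We also determine the data complexity of CQA over minimal repairs for shapes without nesting, where most cases are tractable. Finally, for basic graph patterns and non-recursive shapes, we find the exact level of CQA over max-repairs in the Boolean hierarchy.

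## 1 Introduction

The Shapes Constraint Language (SHACL) is the standard way of prescribing the structure of RDF data (Knublauch and Kontokostas 2017). A *shapes graph* defines a number of shapes and lists *targets*, that is, nodes that have to conform to them. Its logical core is an expressive description logic interpreted under the closed world assumption, and we use the formalization of Corman, Reutter and Savković (2018).

Large data graphs often fail to validate their shapes graph. One response is to *repair* the data by inserting and deleting facts (Ahmetaj et al. 2021; 2022; 2025). Another is *consistent query answering* (CQA), which leaves the data as it is and takes all repairs into account at query time (Arenas, Bertossi and Chomicki 1999). An answer may be required to hold in some repair (*brave* semantics; Bienvenu and Rosati 2013), in every repair (*AR*), or in the intersection of the repairs (*IAR*; Lembo et al. 2010).

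Ahmetaj, Merkl and Pichler (2024), cited as AMP below, introduced CQA for SHACL. They considered these three semantics, four classes of SPARQL queries and three preference orders on repairs, in both data and combined complexity. The resulting 72 problems are complete for classes between the first and the third level of the polynomial hierarchy (Table 1). Their data complexity reductions use the Kleene star, inverse properties, counting and nominals together. The star is central to them, since it lets a single target protect an entire encoding from deletions. This leaves open whether the hardness is due to these features, and AMP pose the search for better-behaved fragments as future work.

In this work, we extend their classification from the full language to all its fragments above $\mathcal{ALC}$. Tractability frontiers have been studied for other constraint languages. Marconi and Rosati (2024) obtain first-order rewritings for several classes of dependencies under deletion repairs. Abriola et al. (2023) and Pardal et al. (2024) study repairs of data graphs for fragments of GXPath. These results concern constraints imposed on the whole database, and they do not cover targets or optional query parts. Recent work on the static analysis of SHACL (Oudshoorn, Ortiz and Šimkus 2026) concerns implication between shapes graphs. We are not aware of an earlier tractability result for the problems of AMP.

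The contributions of this paper are the following.

- **All fragments** (Theorem 1, proved in Sections 4 and 5). Of the 72 lower bounds, 61 hold for non-recursive $\mathcal{ALC}$ shapes. For minimal repairs, all data complexity bounds hold for one and the same constraint of nesting depth two, with one target. The other eleven problems obey a dichotomy: in each fragment, they are either all as hard as for full SHACL or all first-order rewritable.
- **Shapes without nesting** (Section 6). Depth two cannot be improved unless $\mathsf P=\mathsf{NP}$. At depth one, 16 of the 24 data complexity problems for minimal repairs are in $\mathsf P$. The other eight are $\mathsf{NP}$- or $\mathsf{coNP}$-complete.
- **Max-repairs** (Section 7). For repairs that validate as many targets as possible, AMP place the data complexity in the Boolean hierarchy without fixing a level. We show that $t$ targets give exactly level $2t$ for basic graph patterns, in every non-recursive fragment on the hard side of the dichotomy.

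Our reductions build on those of AMP, from whom we take the representation of formulas as graphs and the use of optional query parts to compare two formulas. Other borrowed ideas are credited where they occur. Two technical lemmas are proved in the appendix.

## 2 Preliminaries

*RDF Graphs.* A *graph* is a finite set of *facts* $B(a)$ and $p(a,b)$, where $B$ is a class name, $p$ is a property name and $a,b$ are nodes. Binary facts are also called edges.

*SHACL Validation.* A *path* $E$ is built from property names $p$ and inverses $p^-$ by union, composition ($\cdot$) and star. *Shapes* are given by

$$\sigma ::= \top \mid \mathsf s \mid B \mid c \mid \sigma\wedge\sigma \mid \neg\sigma \mid {\geq_n}E.\sigma \mid E=E',$$

where $\mathsf s$ is a shape name and $c$ is a node, called a *nominal*. We write $\exists E.\sigma$ for ${\geq_1}E.\sigma$ and use $\vee$ and $\forall$ as usual.

Let $J$ be a graph and $L$ a set of atoms $\mathsf s(v)$. A node $v$ satisfies $B$ if $B(v)\in J$, satisfies $\mathsf s$ if $\mathsf s(v)\in L$, and satisfies $c$ if $v=c$. It satisfies ${\geq_n}E.\sigma$ if at least $n$ nodes reachable from $v$ by $E$ satisfy $\sigma$. It satisfies $E=E'$ if the two paths reach the same nodes from $v$.

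A *shapes graph* $(\mathcal C,\mathcal T)$ consists of one constraint $\mathsf s\leftrightarrow\sigma$ for each of its shape names, and a set of targets $\mathsf s(a)$. The nodes appearing in $\mathcal C$ or $\mathcal T$ are *named*. A graph $J$ *validates* $(\mathcal C,\mathcal T)$ if

1. all named nodes occur in $J$, and
2. there is a set $L\supseteq\mathcal T$ such that, for every constraint $\mathsf s\leftrightarrow\sigma$ and every node $v$ of $J$, we have $\mathsf s(v)\in L$ iff $v$ satisfies $\sigma$.

This is the supported model semantics used by AMP. If no shape name depends on itself, then $\mathcal C$ is *non-recursive*, and shape names can be eliminated by unfolding.

*Well-Designed SPARQL.* A *basic graph pattern* (BGP) $P$ is a conjunction of atoms over variables and nodes, and $\top$ is the empty BGP. Its answers over $J$, also called *matches*, are the mappings $\nu$ with domain $\mathrm{vars}(P)$ such that $\nu(P)\subseteq J$. Two mappings are *compatible* if they agree on their common variables.

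The answers to $Q_1\ \mathrm{OPT}\ Q_2$ are the unions of compatible answers to $Q_1$ and $Q_2$, together with those answers to $Q_1$ that are compatible with no answer to $Q_2$. A query built from BGPs by OPT is *well-designed* (a wdQ) if, for each subquery $Q_1\ \mathrm{OPT}\ Q_2$, every variable occurring both in $Q_2$ and outside the subquery also occurs in $Q_1$ (Pérez, Arenas and Gutierrez 2009).

The answers to $\pi_XQ$ are the restrictions to $X$ of the answers to $Q$. This gives four query languages: BGP, $\pi$-BGP, wdQ and $\pi$-wdQ. We write $[\![Q]\!]_J$ for the set of answers. The pattern tree characterization of Letelier et al. (2013) gives the following.

**Fact 1.** *Let $Q$ be a wdQ and $D$ a set of variables. Either $Q$ never has an answer with domain $D$, or there are BGPs $P,P_1,\dots,P_k$ made of atoms of $Q$, with $\mathrm{vars}(P)=D$, such that the following holds for all $J$. A mapping $\nu$ with domain $D$ is in $[\![Q]\!]_J$ iff $\nu(P)\subseteq J$ and no $P_i$ has a match in $J$ compatible with $\nu$.*

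*Complexity Classes.* Hardness refers to polynomial-time many-one reductions. The class $\Theta_{k+1}\mathsf P$ is polynomial time with logarithmically many calls to a $\Sigma_k\mathsf P$ oracle (Wagner 1990). The class $\mathsf{DP}_k$ consists of the intersections of a $\Sigma_k\mathsf P$ and a $\Pi_k\mathsf P$ language, and $\mathsf{DP}=\mathsf{DP}_1$. The class $\mathsf{BH}_{2t}$ consists of the unions of $t$ languages from $\mathsf{DP}$. We use the standard complete problems on quantified 3-CNF formulas (Wrathall 1976) and the following known fact.

**Fact 2.** *Let $\Lambda$ be $\Pi_k\mathsf P$-complete. Given a list of pairs $(I_i,I_i')$, it is $\Theta_{k+1}\mathsf P$-hard to decide whether some $i$ has $I_i\in\Lambda$ and $I_i'\notin\Lambda$. For a single pair, the problem is $\mathsf{DP}_k$-hard.*

The second statement is immediate. For the first, create one pair for each of the polynomially many sequences of oracle answers that lead to acceptance. Let $I_i\in\Lambda$ express that the negative answers are correct, and let $I_i'\notin\Lambda$ express that the positive ones are.

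## 3 Querying Non-valid Data Graphs in Fragments of SHACL

*Repairs.* An instance consists of a graph $G$, a shapes graph, and a graph $H$ of *hypotheses* disjoint from $G$. We always write $U=G\cup H$. We identify a repair with the repaired graph, so a *repair* is a graph $J\subseteq U$ that validates the shapes graph.

A repair $J$ is a *$\subseteq$-repair* if the symmetric difference $J\triangle G$ is inclusion-minimal among all repairs. It is a *$\leq$-repair* if $|J\triangle G|$ is minimum. Every repair is an *$=$-repair*. The symbol $\preceq$ stands for any of these three orders.

*Decision Problems.* Given an instance, a query $Q$ from a language $\mathcal L$ and a mapping $\mu$, the problem $\mathrm{CQA}(\mathcal L,\preceq,\mathcal S)$ asks whether $\mu$ is an answer to $Q$

- over some $\preceq$-repair, if $\mathcal S=\exists$ (brave semantics);
- over every $\preceq$-repair, if $\mathcal S=\forall$ (AR semantics);
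- over the intersection $G_\cap$ of all $\preceq$-repairs, if $\mathcal S=\cap$ (IAR semantics).

If there is no repair, we put $G_\cap=U$. All instances built in Sections 4–6 have a repair.

For *data complexity* (DC), the shapes graph and the query are fixed. Membership then refers to every such choice, and hardness to some choice. For *combined complexity* (CC), everything is part of the input. A problem is *first-order rewritable* if, for each fixed shapes graph and query, it is expressed by a first-order formula over $G$ and $H$, stored as tables of triples, with the values of $\mu$ as parameters. Its data complexity is then in $\mathsf{AC}^0$.

| | $=,\exists$ | $\leq,\exists$ | $\subseteq,\exists$ | $=,\forall$ | $\leq,\forall$ | $\subseteq,\forall$ | $=,\cap$ | $\leq,\cap$ | $\subseteq,\cap$ |
|---|---|---|---|---|---|---|---|---|---|
| BGP (DC) | NP† | Θ₂P | Σ₂P | coNP† | Θ₂P | Π₂P | coNP† | Θ₂P | Π₂P |
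| π-BGP (DC) | NP† | Θ₂P | Σ₂P | coNP† | Θ₂P | Π₂P | coNP† | Θ₂P | Π₂P |
| wdQ (DC) | NP† | Θ₂P | Σ₂P | coNP† | Θ₂P | Π₂P | DP† | Θ₂P | DP₂ |
| π-wdQ (DC) | NP† | Θ₂P | Σ₂P | coNP | Θ₂P | Π₂P | Θ₂P† | Θ₂P | Θ₃P |
| BGP (CC) | NP | Θ₂P | Σ₂P | coNP | Θ₂P | Π₂P | coNP | Θ₂P | Π₂P |
| π-BGP (CC) | NP | Θ₂P | Σ₂P | Π₂P | Π₂P | Π₂P | Θ₂P | Θ₂P | Π₂P |
| wdQ (CC) | Σ₂P | Σ₂P | Σ₂P | coNP | Θ₂P | Π₂P | Θ₂P | Θ₂P | DP₂ |
| π-wdQ (CC) | Σ₂P | Σ₂P | Σ₂P | Π₃P | Π₃P | Π₃P | Σ₂P | Σ₂P | Θ₃P |

*Table 1: AMP (Theorems 1–5) prove completeness for these classes for full SHACL. We show that the unmarked entries hold in every fragment. The entries marked † hold in every non-tame fragment and become first-order rewritable in every tame one.*

*Fragments.* The base fragment $\mathcal{ALC}$ allows non-recursive constraints built from $\top$, class names, shape names, $\wedge$, $\neg$ and $\exists p.\sigma$, where $p$ is a property name. A *fragment* extends $\mathcal{ALC}$ by any subset of the following eight features:

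> nominals, counting ($\geq_n$ with $n\ge 2$), equality, recursion, and the path operators inverse, union, composition and star.

Adding all eight gives the language of AMP.

**Definition 1.** A fragment is *tame* if it has no inverse, no star and no recursion, and does not have both composition and equality.

**Example 1.** Consider the $\mathcal{ALC}$ constraint

$$\mathsf{Group}\leftrightarrow\exists \mathit{member}.\top\wedge\forall \mathit{member}.\exists \mathit{advisor}.\mathit{Prof}$$

with target $\mathsf{Group}(g)$. Every repair contains a repair with just three facts. Now replace $\mathit{Prof}$ by $\exists\mathit{member}^-.\top$, so that advisors have to be members too. If $g$ is the only group and the advisor edges form a single cycle through its members, then every repair contains the whole cycle.

Our main result shows that the difference seen in this example is the only thing that affects Table 1.

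**Theorem 1.** *Consider any of the 256 fragments.*

- *Every problem with an unmarked entry in Table 1 is complete for the class shown.*
- *If the fragment is not tame, the same holds for the entries marked †.*
- *If the fragment is tame, the problems marked † are first-order rewritable.*

Membership in the classes of Table 1 is inherited from AMP. It remains to prove the lower bounds and the rewritability.

## 4 Brave and AR Semantics

We begin with membership for tame fragments, which rests on the following lemma. Its proof, in Appendix A, adapts the selection of witnesses known from modal logic (Blackburn, de Rijke and Venema 2001). Subgraphs that preserve conformance to a shape were also studied by Delva et al. (2023), but those are not of bounded size.

**Lemma 1.** *For every shapes graph $(\mathcal C,\mathcal T)$ in a tame fragment, there is a monotone function $f$ with the following property. For all graphs $S\subseteq J$, there is a graph $J'$ with $S\subseteq J'\subseteq J$ and $|J'|\le f(|S|)$ such that, for each $\mathcal T'\subseteq\mathcal T$, the graph $J'$ validates $(\mathcal C,\mathcal T')$ iff $J$ does.*

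Fix such a shapes graph and a query $Q$. Suppose that $\mu\in[\![Q]\!]_J$ for a repair $J$. Let $\nu$ be the answer before projection that gives rise to $\mu$, and put $S=\nu(P)$ with $P$ as in Fact 1. Deleting facts cannot create a match of any $P_i$. Hence $\mu$ is an answer over every graph between $S$ and $J$.

Now suppose that $\mu\notin[\![Q]\!]_J$, where $Q$ is a $\pi$-BGP or a wdQ. If $Q$ is a wdQ and some $P_i$ has a match in $J$ compatible with $\mu$, let $S$ be the image of this match. In all other cases, let $S=\emptyset$. Then $\mu$ is an answer over no graph between $S$ and $J$.

In both situations $|S|\le|Q|$. By Lemma 1, the yes-instances under brave semantics and these no-instances under AR semantics are therefore witnessed by repairs with at most $f(|Q|)$ facts. Whether a graph of this size is a witness depends only on its isomorphism type over the symbols of $\mathcal C,\mathcal T,Q$ and the values of $\mu$. There are finitely many such types, so the existence of a witness inside $U$ is first-order expressible.

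*Formulas as Graphs.* For the lower bounds, let $\varphi$ be a non-empty list of non-empty clauses over a set $V$ of variables. An assignment is the set $\alpha\subseteq V$ of variables that it makes true. We choose a set $Z\subseteq V$ of *reversed* variables and represent $\alpha$ by

$$T[\alpha]=\{T(v)\mid v\in\alpha\triangle Z\}.$$

Thus $T(v)$ means "$v$ is true" for $v\notin Z$, and "$v$ is false" for $v\in Z$. The *frame* $\Gamma$ has a node $r$, a node for each variable, and a node for each clause in the list. It contains the following facts:

- $\mathit{Root}(r)$, and $\mathit{cl}(r,K)$ for every clause $K$;
- for each literal of $K$, with variable $v$, the edge $\mathit{pos}(K,v)$ if the presence of $T(v)$ makes the literal true, and the edge $\mathit{neg}(K,v)$ otherwise;
- possibly some additional *pair nodes* $d$, each with one edge $\mathit{fst}(d,v)$ and one edge $\mathit{snd}(d,v')$ to variables.

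We put $G=\Gamma\cup T[\emptyset]$ and $H=\{T(v)\mid v\in V\setminus Z\}$. The $T$-facts of any $J\subseteq U$ represent a unique assignment $\alpha_J$. Let

$$\mathit{sat}:=\exists \mathit{pos}.T\vee\exists \mathit{neg}.\neg T.$$

If a clause node $K$ satisfies $\mathit{sat}$ in $J$, then $\alpha_J$ satisfies $K$. The converse holds if $J$ contains all edges leaving $K$.

For minimal repairs, we use only the $\mathcal{ALC}$ shapes graph

$$\mathsf s\leftrightarrow\forall \mathit{cl}.\mathit{sat},\qquad \mathcal T=\{\mathsf s(r)\}.\tag{1}$$

It does not protect the frame, so a repair may give up any clause. Let $\delta(\alpha)$ be the union of $\alpha$ and the set of clauses falsified by $\alpha$. Let $J_\alpha$ be $\Gamma\cup T[\alpha]$ without the $\mathit{cl}$-edges to these clauses.

**Lemma 2.** *For the shapes graph (1), the $\subseteq$-repairs are the graphs $J_\alpha$ with $\delta(\alpha)$ inclusion-minimal. The $\leq$-repairs are the graphs $J_\alpha$ with $|\delta(\alpha)|$ minimum.*

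*Proof.* Each $J_\alpha$ is a repair, and $J_\alpha\triangle G$ consists of the facts $T(v)$ and $\mathit{cl}(r,K)$ with $v,K\in\delta(\alpha)$. Any repair $J$ lacks the $\mathit{cl}$-edges to all clauses falsified by $\alpha_J$. Hence $J_{\alpha_J}\triangle G\subseteq J\triangle G$. ∎

We call $\alpha$ *minimal* if $\delta(\alpha)$ is inclusion-minimal. Equivalently, no proper subset of $\alpha$ satisfies all clauses that $\alpha$ satisfies.

To reach the second level of the hierarchy, we use saturation (Eiter and Gottlob 1995). On its own, saturation fails here, because a repair may give up the saturating clauses. We therefore add a variable $z$ that certifies that saturation has taken place. For $\Phi=\forall X\exists Y\varphi$ with $\varphi$ in CNF, let $\Phi^*$ have two new variables $w,z$ and the following clauses:

$$x\ \ (x\in X),\qquad \neg w\vee y\ \ (y\in Y),\qquad w\vee K\ \ (K\in\varphi),\qquad z\vee\neg w\vee\bigvee_{y\in Y}\neg y .$$

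**Lemma 3.** *Some minimal assignment for $\Phi^*$ contains $z$ iff $\Phi$ is false.*

*Proof.* Suppose that $\xi\subseteq X$ has no extension to a model of $\varphi$, and put $\alpha=\xi\cup Y\cup\{w,z\}$. This assignment falsifies only the unit clauses of $X\setminus\xi$. Let $\alpha'\subseteq\alpha$ satisfy all other clauses. Then $\alpha'\cap X=\xi$. So $\alpha'$ falsifies a clause of $\varphi$, which forces $w\in\alpha'$. This in turn forces $Y\subseteq\alpha'$ and then $z\in\alpha'$. Hence $\alpha'=\alpha$, and $\alpha$ is minimal.

Conversely, let $\alpha$ be minimal with $z\in\alpha$. Then $Y\cup\{w\}\subseteq\alpha$, since otherwise $z$ could be removed without falsifying a clause. If $\Phi$ were true, some $\alpha'=(\alpha\cap X)\cup Y'$ with $Y'\subseteq Y$ would satisfy $\varphi$. This proper subset of $\alpha$ would falsify only the unit clauses that $\alpha$ falsifies, contradicting minimality. ∎

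For arbitrary repairs, the clauses do have to be protected. Call the clause nodes and pair nodes *items*. The *cyclic frame* $\Gamma^\circ$ extends $\Gamma$ by an edge $\mathit{cl}(r,d)$ for each pair node $d$, and by a directed $\mathit{nx}$-cycle through all items. Let

$$\mathit{ok}:=\mathit{sat}\vee(\exists \mathit{fst}.\top\wedge\exists \mathit{snd}.\top),$$

and consider the following constraints.

- **(a)** Inverse: $\ \mathsf s\leftrightarrow\exists \mathit{cl}.\top\wedge\forall \mathit{cl}.(\mathit{ok}\wedge\exists \mathit{nx}.\exists \mathit{cl}^-.\top)$.
- **(b)** Star: $\ \mathsf s\leftrightarrow\exists \mathit{cl}.\forall \mathit{nx}^*.(\mathit{ok}\wedge\exists \mathit{nx}.\top)$.
- **(c)** Composition and equality: $\ \mathsf s\leftrightarrow\exists \mathit{cl}.\top\wedge(\mathit{cl}=\mathit{cl}\cdot \mathit{nx})\wedge\forall \mathit{cl}.\mathit{ok}$.
- **(d)** Recursion: $\ \mathsf s\leftrightarrow\exists \mathit{cl}.\mathsf u$ and $\mathsf u\leftrightarrow \mathit{ok}\wedge\exists \mathit{nx}.\mathsf u$.
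- **(e)** Plain $\mathcal{ALC}$: $\ \mathsf s\leftrightarrow \mathit{ok}$.

In (a)–(d), the only target is $\mathsf s(r)$. Every non-tame fragment contains one of these four. In (e), there is a target $\mathsf s(x)$ for every item $x$, so (e) serves for combined complexity only. Variant (b) is essentially the device of AMP, and (a) is a form of the spy-point technique (Blackburn and Seligman 1995).

**Lemma 4.** *Take $\Gamma^\circ$ in place of $\Gamma$, and any of (a)–(e). If $J$ is a repair, then $\alpha_J$ is a model of $\varphi$, and $J$ contains all $\mathit{fst}$- and $\mathit{snd}$-edges. Conversely, $\Gamma^\circ\cup T[\alpha]$ is a repair for every model $\alpha$ of $\varphi$.*

*Proof.* For the first claim, it suffices to show that every item satisfies $\mathit{ok}$ in $J$. This is immediate for (e). In the other cases, we exhibit a non-empty set of items that satisfy $\mathit{ok}$ and that is closed under successor or under predecessor on the cycle. Such a set contains all items.

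In (a), take the $\mathit{cl}$-successors of $r$ in $J$. They are closed under successor, because all $\mathit{cl}$-edges start at $r$. In (b), take the nodes reachable by $\mathit{nx}^*$ from the witness of $\exists\mathit{cl}$. In (c), take the $\mathit{cl}$-successors of $r$, which are closed under predecessor by the equality. In (d), take the items assigned to $\mathsf u$.

For the converse, all items satisfy $\mathit{ok}$ in $\Gamma^\circ\cup T[\alpha]$, and the whole cycle is present. This settles (a)–(c) and (e). In (d), assign $\mathsf u$ to exactly the items and $\mathsf s$ to $r$. ∎

**Theorem 2.** *The following hold for data complexity.*

- *In tame fragments, $\mathrm{CQA}(\mathcal L,=,\exists)$ is first-order rewritable for all four languages, and so is $\mathrm{CQA}(\mathcal L,=,\forall)$ for $\mathcal L\in\{\mathrm{BGP},\pi\text{-BGP},\mathrm{wdQ}\}$.*
- *In non-tame fragments, $\mathrm{CQA}(\mathrm{BGP},=,\exists)$ is $\mathsf{NP}$-hard and $\mathrm{CQA}(\mathrm{BGP},=,\forall)$ is $\mathsf{coNP}$-hard.*
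- *In $\mathcal{ALC}$, $\mathrm{CQA}(\pi\text{-wdQ},=,\forall)$ is $\mathsf{coNP}$-hard.*
- *In $\mathcal{ALC}$, $\mathrm{CQA}(\mathrm{BGP},\leq,\exists)$ and $\mathrm{CQA}(\mathrm{BGP},\leq,\forall)$ are $\Theta_2\mathsf P$-hard.*
- *In $\mathcal{ALC}$, $\mathrm{CQA}(\mathrm{BGP},\subseteq,\exists)$ is $\Sigma_2\mathsf P$-hard and $\mathrm{CQA}(\mathrm{BGP},\subseteq,\forall)$ is $\Pi_2\mathsf P$-hard.*

*Proof.* The first item was shown above. For the items on BGPs, the query is $T(x)$ and $\mu=\{x\mapsto z\}$ for a distinguished variable $z$. There are no pair nodes.

▸ *(Hardness for $=$ in non-tame fragments.)* Given a CNF $\varphi$, let $\varphi^z$ result from adding a new variable $z$ as a disjunct to each clause. Then $\varphi^z$ is satisfiable, and it has a model with $z$ false iff $\varphi$ is satisfiable. Apply Lemma 4 to $\varphi^z$. With $Z=\{z\}$, the fact $T(z)$ is in some repair iff $\varphi$ is satisfiable. With $Z=\emptyset$, it is in all repairs iff $\varphi$ is unsatisfiable.

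▸ *(Hardness for $\pi$-wdQ.)* Here the query takes over the role of the inverse in (a). Take the cyclic frame of a CNF $\varphi$, the target $\mathsf s(r)$, the mapping $\mu=\emptyset$, and

$$\mathsf s\leftrightarrow\exists \mathit{cl}.\top\wedge\forall \mathit{cl}.(\mathit{sat}\wedge\exists \mathit{nx}.\top),$$

$$Q=\pi_{\{v\}}\big((\mathit{cl}(u,x)\wedge \mathit{nx}(x,y))\ \mathrm{OPT}\ \mathit{cl}(v,y)\big).$$

A repair exists, since a single clause can always be satisfied. In any repair, the set $A$ of $\mathit{cl}$-successors of $r$ is non-empty, and each of its members is satisfied and keeps its $\mathit{nx}$-edge. The mapping $\mu$ is an answer iff some member of $A$ has its successor outside $A$, that is, iff $A$ misses a clause. A repair in which $A$ contains all clauses exists iff $\varphi$ is satisfiable. So $\mu$ is an AR answer iff $\varphi$ is unsatisfiable.

▸ *(Hardness for $\leq$.)* It is $\Theta_2\mathsf P$-complete to decide whether a variable $z$ is true in some minimum-cardinality model of a 2-CNF $\varphi$ (Creignou, Pichler and Woltran 2018). As 2-SAT is in $\mathsf P$, we may assume that $\varphi$ is satisfiable. List each clause $|V|+1$ times and use (1). Then $|\delta(\alpha)|=|\alpha|\le|V|$ for models, and $|\delta(\alpha)|>|V|$ for all other assignments. By Lemma 2, the $\leq$-repairs represent exactly the minimum models. The choice $Z=\emptyset$ reduces the problem to brave semantics. The choice $Z=\{z\}$ reduces its complement, which is also $\Theta_2\mathsf P$-complete, to AR semantics.

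▸ *(Hardness for $\subseteq$.)* Given $\Phi=\forall X\exists Y\varphi$, use (1) with the frame of $\Phi^*$, and apply Lemmas 2 and 3. With $Z=\emptyset$, the fact $T(z)$ is in some $\subseteq$-repair iff $\Phi$ is false. With $Z=\{z\}$, it is in all $\subseteq$-repairs iff $\Phi$ is true. ∎

For combined complexity, the query can encode a formula of its own, and a protected truth table suffices to evaluate it. The graph $\mathit{TT}$ has the nodes $0$, $1$ and all triples $\tau\in\{0,1\}^3$. Its facts are:

- $\mathit{Bit}(0)$, $\mathit{Bit}(1)$, $\mathit{Zero}(0)$ and $\mathit{One}(1)$;
- $\mathit{arg}_j(\tau,\tau_j)$ for each triple $\tau$ and $j=1,2,3$;
- $N_\rho(\tau)$ for all triples $\rho\ne\tau$.

We give each of these ten nodes a target that demands all its classes and, for a triple, also $\exists\mathit{arg}_j.\top$ for each $j$. A triple has only one $\mathit{arg}_j$-edge, so every repair contains $\mathit{TT}$.

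Let $\psi$ be a 3-CNF. For a clause $K$ of $\psi$, let $v_{K,1},v_{K,2},v_{K,3}$ be its variables and let $\rho(K)$ be the triple of values that falsifies it. We treat propositional variables as query variables, take a new variable $q_K$ for each clause, and put

$$\beta_\psi=\bigwedge_{K\in\psi}\Big(N_{\rho(K)}(q_K)\wedge\bigwedge_{j=1}^3\mathit{arg}_j(q_K,v_{K,j})\Big).$$

The matches of $\beta_\psi$ in $\mathit{TT}$ correspond exactly to the models of $\psi$.

**Theorem 3.** *The following hold for combined complexity in $\mathcal{ALC}$, even for a fixed set of constraints.*

- *$\mathrm{CQA}(\mathrm{BGP},=,\exists)$ is $\mathsf{NP}$-hard and $\mathrm{CQA}(\mathrm{BGP},=,\forall)$ is $\mathsf{coNP}$-hard.*
- *For each $\preceq$, $\mathrm{CQA}(\mathrm{wdQ},\preceq,\exists)$ is $\Sigma_2\mathsf P$-hard and $\mathrm{CQA}(\pi\text{-BGP},\preceq,\forall)$ is $\Pi_2\mathsf P$-hard.*
- *For each $\preceq$, $\mathrm{CQA}(\pi\text{-wdQ},\preceq,\forall)$ is $\Pi_3\mathsf P$-hard.*

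*Proof.* For the first item, repeat the first reduction of Theorem 2 with variant (e).

For the other items, let $X$ be a set of propositional variables and let $H=\emptyset$. The graph $G$ consists of $\mathit{TT}$ and, for each $x\in X$, a new node $o_x$ with edges $\mathit{val}(o_x,0)$ and $\mathit{val}(o_x,1)$. Besides the targets for $\mathit{TT}$, each $o_x$ is a target of the shape

$$(\exists \mathit{val}.\mathit{Zero}\wedge\neg\exists \mathit{val}.\mathit{One})\vee(\exists \mathit{val}.\mathit{One}\wedge\neg\exists \mathit{val}.\mathit{Zero}).$$

A repair deletes exactly one edge at each $o_x$ and nothing else. So the three preference orders coincide, and the repairs correspond to the assignments to $X$. Put $P_X=\bigwedge_{x\in X}\mathit{val}(o_x,x)$ and $\mu=\emptyset$. Then:

- $\mu$ is an AR answer to $\pi_\emptyset(P_X\wedge\beta_\psi)$ iff $\forall X\exists Y\psi$ is true.
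- $\mu$ is a brave answer to $\top\ \mathrm{OPT}\ (P_X\wedge\beta_\psi)$ iff $\forall X\exists Y\psi$ is false.
- $\mu$ is an AR answer to the query (2) below iff $\forall X\exists Y\neg\exists W\psi$ is true.

$$\pi_{\{q_K\mid K\in\psi\}}\Big(\big(P_X\wedge\bigwedge_{y\in Y}\mathit{Bit}(y)\big)\ \mathrm{OPT}\ \beta_\psi\Big)\tag{2}$$

For the last claim, observe that the projection yields the empty mapping precisely when some match of the left operand is compatible with no match of $\beta_\psi$. ∎

The combined complexity bounds of AMP hold even for fixed targets, whereas our targets grow with the input. Some growth of the shapes graph is unavoidable. For a fixed tame shapes graph, $\mathrm{CQA}(\mathrm{BGP},=,\forall)$ needs only one first-order test per query atom.

## 5 IAR Semantics

Membership again follows from Lemma 1. A fact of $U$ is missing from $G_\cap$ iff some repair omits it. For a tame shapes graph, this happens iff some repair with at most $f(0)$ facts omits it. Hence $G_\cap$ is first-order definable from $G$ and $H$. By Fact 1, so are the answers to any fixed query over $G_\cap$.

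**Theorem 4.** *The following hold for data complexity.*

- *In tame fragments, $\mathrm{CQA}(\mathcal L,=,\cap)$ is first-order rewritable for all four languages.*
- *In non-tame fragments, $\mathrm{CQA}(\mathcal L,=,\cap)$ is hard for $\mathsf{coNP}$, $\mathsf{DP}$ and $\Theta_2\mathsf P$ when $\mathcal L$ is BGP, wdQ and $\pi$-wdQ, respectively.*
- *In $\mathcal{ALC}$, $\mathrm{CQA}(\mathcal L,\subseteq,\cap)$ is hard for $\Pi_2\mathsf P$, $\mathsf{DP}_2$ and $\Theta_3\mathsf P$ when $\mathcal L$ is BGP, wdQ and $\pi$-wdQ, respectively.*
- *In $\mathcal{ALC}$, $\mathrm{CQA}(\mathrm{BGP},\leq,\cap)$ is $\Theta_2\mathsf P$-hard.*

*The following hold for combined complexity in $\mathcal{ALC}$, even for a fixed set of constraints.*

- *$\mathrm{CQA}(\mathcal L,=,\cap)$ is $\mathsf{coNP}$-hard for BGP, and $\Theta_2\mathsf P$-hard for $\pi$-BGP and wdQ.*
- *For each $\preceq$, $\mathrm{CQA}(\pi\text{-wdQ},\preceq,\cap)$ is $\Sigma_2\mathsf P$-hard.*

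*Proof.* The first item was shown above. For BGPs, AR and IAR semantics agree whenever a repair exists. So all claims about BGPs follow from Theorems 2 and 3.

▸ *(Hardness for wdQ and $\pi$-wdQ, data complexity.)* We reduce from the problems of Fact 2. Let $(I_i,I_i')$ be a list of pairs of instances of $\Lambda$, over pairwise disjoint variables.

For $=$-repairs, let $\Lambda$ be CNF unsatisfiability. Replace each instance $\varphi$ by $\varphi^z$, put $Z=\emptyset$, and use the cyclic frame with one of (a)–(d).

For $\subseteq$-repairs, let $\Lambda$ be the set of true formulas $\forall X\exists Y\varphi$. Replace each instance $\Phi$ by $\Phi^*$, reverse all the distinguished variables $z$, and use (1).

In both cases, the new variables are chosen separately for each instance, and we encode the conjunction of all the resulting formulas. Write $z_i$ and $z_i'$ for the distinguished variables of $I_i$ and $I_i'$. Add a pair node $d_i$ with edges $\mathit{fst}(d_i,z_i)$ and $\mathit{snd}(d_i,z_i')$.

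Since the formulas share no variables, an assignment is a model (respectively, minimal) iff its restriction to each formula is. By Lemmas 2–4, $G_\cap$ contains all $\mathit{fst}$- and $\mathit{snd}$-edges, and

$$T(z_i)\in G_\cap\iff I_i\in\Lambda,\qquad T(z_i')\in G_\cap\iff I_i'\in\Lambda.$$

Now let

$$Q=(\mathit{fst}(u,x)\wedge T(x))\ \mathrm{OPT}\ (\mathit{snd}(u,y)\wedge T(y)).$$

The mapping $\{u\mapsto d_1,x\mapsto z_1\}$ is an answer to $Q$ over $G_\cap$ iff $I_1\in\Lambda$ and $I_1'\notin\Lambda$. The empty mapping is an answer to $\pi_{\{y\}}Q$ over $G_\cap$ iff this holds for some pair in the list. Fact 2 gives all four bounds.

▸ *(Hardness for $\pi$-BGP and wdQ, combined complexity.)* Given pairs $(\varphi_i,\psi_i)$ of variable-disjoint CNFs, it is $\Theta_2\mathsf P$-hard to decide whether some $i$ has $\varphi_i$ unsatisfiable and $\psi_i$ satisfiable. Encode $\bigwedge_i\varphi_i^{z_i}$ by variant (e), with $Z=\emptyset$, and add $\mathit{TT}$ with its targets. For each $i$, add the edges $\mathit{val}(z_i,0)$ and $\mathit{val}(z_i,1)$ to $G$, and make $z_i$ a target of

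$$\exists \mathit{val}.\mathit{Zero}\wedge(\neg T\vee\exists \mathit{val}.\mathit{One}).$$

Then $G_\cap$ contains $\mathit{TT}$ and all edges $\mathit{val}(z_i,0)$. The edge $\mathit{val}(z_i,1)$ can be deleted exactly when $T(z_i)$ is absent. So it lies in $G_\cap$ iff $\varphi_i$ is unsatisfiable.

Take new variables $b_i$. Using auxiliary variables, convert $\bigvee_i(b_i\wedge\psi_i)$ into a 3-CNF $\chi$ whose models, restricted to the original variables, are those of this disjunction. The BGP $P=\bigwedge_i\mathit{val}(z_i,b_i)\wedge\beta_\chi$ has a match in $G_\cap$ iff some $i$ has $\varphi_i$ unsatisfiable and $\psi_i$ satisfiable. With $\mu=\emptyset$, the query $\pi_\emptyset P$ expresses this condition, and $\top\ \mathrm{OPT}\ P$ expresses its negation.

▸ *(Hardness for $\pi$-wdQ, combined complexity.)* Use the query (2) with $X=\emptyset$. The only repair is $\mathit{TT}$, and the empty mapping is an answer iff $\exists Y\neg\exists W\psi$ is true. ∎

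*Proof of Theorem 1.* The rewritability is stated in Theorems 2 and 4. Lower bounds carry over to larger fragments, to larger query languages, and from data complexity to combined complexity. Every entry of Table 1 is obtained in this way from a bound in Theorems 2–4. The bounds stated only for non-tame fragments are needed only for the marked entries. ∎

The rewritability depends on the targets being fixed nodes. Variant (e) shows that hardness returns in $\mathcal{ALC}$ if the targets vary with the data. It also returns with the class targets of the SHACL standard, which apply a shape to all members of a class. To see this, put all items into a class $\mathit{Item}$, require $\exists\mathit{cl}.\mathit{Item}$ at $r$, and require $\mathit{ok}\wedge\exists\mathit{nx}.\mathit{Item}$ of all members of $\mathit{Item}$. The proof of Lemma 4 then applies as in case (d).

## 6 Shapes without Nesting

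By Theorem 1, no choice of features makes CQA over minimal repairs easier. Restricting the nesting of shapes does. We call a shapes graph *flat* if it uses no recursion, composition or star and if, after unfolding, no $\geq_n$ and no equality lies in the scope of a $\geq_n$. Nominals, counting, inverses, unions and equalities are all allowed. A typical flat shape says that a node is a student, has exactly one identifier, and is enrolled only in courses. The constraint (1) exceeds flatness by a single level.

The following lemma is proved in Appendix B.

**Lemma 5.** *Fix a flat shapes graph and ${\preceq}\in\{\leq,\subseteq\}$. Given $G$, $H$ and sets of facts $S^+$ and $S^-$, one can decide in polynomial time whether some $\preceq$-repair contains $S^+$ and is disjoint from $S^-$.*

We call such a test a *probe* $(S^+,S^-)$. For a fixed query, polynomially many probes suffice in the following cases.

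- For a query $\pi_XP$ under brave semantics, probe $(\nu(P),\emptyset)$ for each match $\nu$ of $P$ in $U$ whose restriction to $X$ is $\mu$.
- For a wdQ under AR semantics, look for a counterexample using Fact 1. Probe $(\emptyset,\{g\})$ for each $g\in\mu(P)$, and probe $(\nu(P_i),\emptyset)$ for each match $\nu$ of some $P_i$ in $U$ that is compatible with $\mu$. If the domain of $\mu$ is impossible, probe $(\emptyset,\emptyset)$ instead.
- For IAR semantics, compute $G_\cap$ by probing $(\emptyset,\{g\})$ for each $g\in U$.

In the remaining cases, we can guess a graph $J$ and verify that it is a $\preceq$-repair with the probe $(J,U\setminus J)$. This gives membership in $\mathsf{NP}$ for brave semantics and in $\mathsf{coNP}$ for AR semantics.

**Theorem 5.** *The following hold for data complexity, for flat shapes graphs and ${\preceq}\in\{\leq,\subseteq\}$.*

- *$\mathrm{CQA}(\mathcal L,\preceq,\exists)$ is in $\mathsf P$ for BGP and $\pi$-BGP, and $\mathsf{NP}$-complete for wdQ and $\pi$-wdQ.*
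- *$\mathrm{CQA}(\mathcal L,\preceq,\forall)$ is in $\mathsf P$ for BGP and wdQ, and $\mathsf{coNP}$-complete for $\pi$-BGP and $\pi$-wdQ.*
- *$\mathrm{CQA}(\mathcal L,\preceq,\cap)$ is in $\mathsf P$ for all four languages.*

*Proof.* Only hardness remains. We adapt a reduction that is standard for description logics (Schaerf 1993; Bienvenu 2012). Schaerf showed that satisfiability is $\mathsf{NP}$-complete for conjunctions $\varphi$ of clauses $v_1\vee v_2\vee\neg v_3\vee\neg v_4$, where each $v_j$ is a variable or a truth constant.

Let $H=\emptyset$. The graph $G$ contains $\mathit{Root}(r)$, $T(1)$ and $F(0)$. For each variable $v$, it contains $\mathit{cl}(r,v)$, $T(v)$ and $F(v)$. For each clause $K$, it contains the edges $\mathit{arg}_j(K,v_j)$ for $j=1,\dots,4$. The constraint is $\mathsf s\leftrightarrow\forall\mathit{cl}.\neg(T\wedge F)$, with target $\mathsf s(r)$. Under both orders, the preferred repairs are those that delete exactly one of the three facts of each variable and nothing else. Let

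$$P=\bigwedge_{j=1}^4\mathit{arg}_j(k,x_j)\wedge F(x_1)\wedge F(x_2)\wedge T(x_3)\wedge T(x_4).$$

A model of $\varphi$ yields a preferred repair without a match of $P$: delete $F(v)$ for the true variables and $T(v)$ for the false ones. Conversely, let $J$ be a preferred repair without a match, and make $v$ true iff $T(v)\in J$. Every false variable keeps $F(v)$, so a falsified clause would give a match. Hence this assignment is a model.

Thus $\mu=\emptyset$ is an AR answer to $\pi_\emptyset P$ iff $\varphi$ is unsatisfiable. It is a brave answer to $\top\ \mathrm{OPT}\ P$ iff $\varphi$ is satisfiable. ∎

## 7 Max-Variants of CQA

If the targets cannot all be validated, one may settle for as many as possible (Ahmetaj et al. 2022). A *max-repair* is a graph $J\subseteq U$ that validates $(\mathcal C,\mathcal T')$ for some $\mathcal T'\subseteq\mathcal T$, where no subgraph of $U$ achieves a larger number of targets. The problem mCQA is CQA with max-repairs in place of repairs.

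For data complexity without a preference order, AMP (Theorem 6) show that mCQA for BGPs lies in the Boolean hierarchy and is hard for each of its levels. Their reduction for level $2t$ uses $4t+1$ targets. Without recursion, we can determine the level exactly.

**Theorem 6.** *The following hold for data complexity.*

- *In tame fragments, the max-variants of the eleven marked problems are first-order rewritable, and $\mathrm{mCQA}(\pi\text{-wdQ},=,\forall)$ is $\mathsf{coNP}$-complete.*
- *In every non-tame fragment without recursion, for shapes graphs with $t\ge1$ targets, $\mathrm{mCQA}(\mathrm{BGP},=,\forall)$ and $\mathrm{mCQA}(\mathrm{BGP},=,\cap)$ are $\mathsf{BH}_{2t}$-complete, and $\mathrm{mCQA}(\mathrm{BGP},=,\exists)$ is $\mathsf{coBH}_{2t}$-complete.*

*Proof.* Let $B_k$ be the statement that some subgraph of $U$ validates a set of $k$ targets.

▸ *(Tame fragments.)* By Lemma 1, each $B_k$ is first-order expressible. Moreover, the lemma shrinks max-repairs to max-repairs. So the rewritings of Sections 4 and 5 apply after a case distinction on the largest $k$ for which $B_k$ holds. For the remaining problem, we compute this $k$ and guess a counterexample. Its hardness follows from Theorem 2, whose instances have a repair.

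▸ *(Membership.)* Call $J$ a *witness* if $\mu\notin[\![Q]\!]_J$ in the case of AR semantics, and if $\mu\in[\![Q]\!]_J$ in the case of brave semantics. Let $W_k$ state that some witness $J\subseteq U$ validates a set of $k$ targets. The statements $B_k$ and $W_k$ are in $\mathsf{NP}$, each $W_k$ implies $W_0$, and $B_{t+1}$ is false. Hence no max-repair is a witness iff

$$\neg W_0\ \vee\ \bigvee_{k=1}^t\big(B_k\wedge\neg(B_{k+1}\vee W_k)\big).$$

Without recursion, a graph validates $(\mathcal C,\emptyset)$ iff all nodes named in $\mathcal C$ occur in it. We may assume that $\mu$ has domain $\mathrm{vars}(Q)$. Then $W_0$ is decided in polynomial time by testing $J=U$ for brave semantics, and $J=U\setminus\{g\}$ with $g\in\mu(Q)$ for AR semantics.

The class $\mathsf{DP}$ is closed under union and intersection with languages in $\mathsf P$, so the displayed condition is in $\mathsf{BH}_{2t}$. This gives the bounds for AR and brave semantics. IAR semantics only adds to AR semantics the test $\mu(Q)\subseteq U$.

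▸ *(Hardness.)* Given $t$ pairs $(\varphi_i,\psi_i)$ of variable-disjoint CNFs, it is $\mathsf{BH}_{2t}$-hard to decide whether

$$\text{some } i \text{ has }\varphi_i\text{ satisfiable and }\psi_i\text{ unsatisfiable.}\tag{3}$$

Take one new variable $z$, shared by all pairs, and put $\chi_i=\varphi_i\wedge\bigwedge_{K\in\psi_i}(\neg z\vee K)$. Give each $\chi_i$ its own cyclic frame with root $r_i$, so that the frames share only the node $z$. Use one of the constraints (a)–(c), with targets $\mathsf s(r_1),\dots,\mathsf s(r_t)$.

Lemma 4 applies to each root separately. A graph $J$ validates $\mathsf s(r_i)$ only if $\alpha_J$ satisfies $\chi_i$. Conversely, the union of all frames and $T[\alpha]$ validates $\mathsf s(r_i)$ whenever $\alpha$ satisfies $\chi_i$.

Since $z$ may be set to false, the max-repairs validate exactly those targets for which $\varphi_i$ is satisfiable. So a max-repair with $z$ true exists iff (3) fails. With $Z=\emptyset$, the fact $T(z)$ is in some max-repair iff (3) fails. With $Z=\{z\}$, it is in all max-repairs iff (3) holds. ∎

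## 8 Conclusion and Future Work

We have extended the classification of AMP to all 256 fragments between $\mathcal{ALC}$ and the full language. For minimal repairs, the features play no role: a single $\mathcal{ALC}$ constraint of depth two is as hard as all of SHACL, and the complexity drops at depth one. For arbitrary repairs, the data complexity depends only on whether the fragment has inverses, the star, recursion, or both composition and equality.

Several questions remain open. Our tractability results assume fixed node targets, and it would be useful to find restrictions that give tractability for class targets. We have classified fragments, and a classification of individual shapes graphs would be more informative. Finally, we have not determined the exact level of mCQA in the Boolean hierarchy for recursive shapes, or for queries beyond BGPs in non-tame fragments.

## Appendix

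### A Full Proof of Lemma 1

For each named node that occurs in $J$, add to $S$ one fact of $J$ containing it. This increases $|S|$ by at most a constant. It ensures that the same named nodes occur in all graphs between $S$ and $J$.

Unfold all shape names. We write $J,u\models\sigma$ if $u$ satisfies $\sigma$ in $J$, and we use the clauses of Section 2 also for nodes $u$ that do not occur in $J$. It suffices to preserve, for each target $\mathsf s(a)$, the truth value of the unfolded shape of $\mathsf s$ at $a$.

Let $\mathit{Sub}$ be the set of all subshapes of these unfolded shapes, and let $n\geq1$ bound the numbers occurring in them. By tameness, every path denotes a finite set of non-empty words over property names. For a path inside an equality, all these words have length one. Let $\Omega$ be the set of non-empty suffixes of all these words. For a node $u$, a word $\omega\in\Omega$ and a shape $\sigma\in\mathit{Sub}$, put

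$$\mathit{End}(u,\omega,\sigma)=\{v\mid J\text{ has an }\omega\text{-path from }u\text{ to }v,\text{ and }J,v\models\sigma\}.$$

▸ *(Bounding the out-degree.)* For each node $u$, we form a set $N(u)$ of successors as follows.

1. For each $\omega\in\Omega$ and $\sigma\in\mathit{Sub}$, select $\min(n,|\mathit{End}(u,\omega,\sigma)|)$ elements of $\mathit{End}(u,\omega,\sigma)$. Fix an $\omega$-path from $u$ to each of them, and put the second node of this path into $N(u)$.
2. For each equality in $\mathit{Sub}$ that fails at $u$, put into $N(u)$ one node that is reached by only one of its two sides.
3. Put into $N(u)$ every $v$ such that $S$ has an edge from $u$ to $v$.

Then $|N(u)|\le m:=(n|\Omega|+1)|\mathit{Sub}|+|S|$. Let $J_1$ consist of

- the facts of $S$,
- the class facts of $J$ whose names occur in $\mathit{Sub}$, and
- the edges $p(u,v)\in J$ such that $p$ occurs in $\mathit{Sub}$ and $v\in N(u)$.

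**Claim 1.** *At least $\min(n,|\mathit{End}(u,\omega,\sigma)|)$ elements of $\mathit{End}(u,\omega,\sigma)$ are reachable from $u$ by an $\omega$-path in $J_1$.*

We use induction on $|\omega|$. For $|\omega|=1$, the selected elements lie in $N(u)$. Now let $\omega=p\omega'$ with $\omega'$ non-empty. Let $v_1,\dots,v_h$ be the selected elements, and let $u_1,\dots,u_h$ be the second nodes of their paths. Then $p(u,u_i)\in J_1$ and $v_i\in\mathit{End}(u_i,\omega',\sigma)\subseteq\mathit{End}(u,\omega,\sigma)$ for each $i$.

If some set $\mathit{End}(u_i,\omega',\sigma)$ has at least $n$ elements, then by induction $n$ of them are reachable from $u_i$ in $J_1$, and we are done. Otherwise, by induction, every element of each of these sets is reachable from the respective $u_i$ in $J_1$. In particular, all of $v_1,\dots,v_h$ are reachable from $u$.

**Claim 2.** *For all nodes $u$ and all $\sigma\in\mathit{Sub}$, we have $J_1,u\models\sigma$ iff $J,u\models\sigma$.*

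We use induction on $\sigma$. The cases of $\top$, class names, nominals and Boolean operators are immediate.

Consider an equality. For the property names in $\mathit{Sub}$, the graph $J_1$ has the same edges as $J$ from $u$ to the nodes of $N(u)$, and no other edges leaving $u$. Both sides of the equality are unions of property names, so a true equality stays true. A false one stays false by step 2.

Consider ${\geq_k}E.\sigma'$, where $k\le n$. By induction, $\sigma'$ holds at the same nodes in $J$ and $J_1$. As $J_1\subseteq J$, truth in $J_1$ implies truth in $J$. For the converse, suppose first that $|\mathit{End}(u,\omega,\sigma')|\ge n$ for some word $\omega$ of $E$. Then Claim 1 provides $n$ witnesses in $J_1$. If there is no such word, Claim 1 shows that all witnesses for all words of $E$ remain reachable in $J_1$.

▸ *(Bounding the depth.)* Define the depth of a shape to be $0$ for $\top$, class names and nominals, and $1$ for equalities. For Boolean combinations, take the maximum over the operands. The depth of ${\geq_k}E.\sigma$ is the depth of $\sigma$ plus the length of the longest word of $E$. Let $\ell$ be the largest depth in $\mathit{Sub}$.

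Let $\mathit{dist}(u)$ be the length of a shortest directed path in $J_1$ from a target node to $u$. Let $J'$ consist of $S$ and all facts of $J_1$ whose first argument $u$ has $\mathit{dist}(u)\le\ell$. Then $S\subseteq J'\subseteq J_1\subseteq J$.

Suppose that $\mathit{dist}(u)$ plus the depth of $\sigma$ is at most $\ell$. Then $J',u\models\sigma$ iff $J_1,u\models\sigma$, by induction on $\sigma$. Indeed, for ${\geq_k}E.\sigma'$, every $E$-path from $u$ in $J_1$ lies in $J'$, and its endpoint satisfies the same distance condition for $\sigma'$. Class names and equalities depend only on facts with first argument $u$. Together with Claim 2, this shows that every target has the same truth value in $J'$ and $J$.

Finally, at most $|\mathcal T|(m+1)^\ell$ nodes have distance at most $\ell$. Each of them is the first argument of at most $(m+1)\kappa$ facts of $J_1\setminus S$, where $\kappa$ is the number of class and property names in $\mathit{Sub}$. Hence

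$$|J'|\le|S|+\kappa\,|\mathcal T|\,(m+1)^{\ell+1}.$$

For a fixed shapes graph, this bound is a monotone function of $|S|$. ∎

### B Full Proof of Lemma 5

We use two known results about structures of bounded treewidth. A fixed monadic second-order (MSO) sentence can be evaluated on them in polynomial time (Courcelle 1990). Also, for a fixed MSO formula $\theta(D)$ with a free set variable, the least size of a set satisfying $\theta$ can be computed in polynomial time (Arnborg, Lagergren and Seese 1991).

Let $M$ be the fixed set of named nodes. We may assume that $S^+\subseteq U$ and that all nodes of $M$ occur in $U$, since otherwise the answer is negative. Call a fact *near* if it is a class fact or an edge with an endpoint in $M$.

A flat shape at a target node inspects only the edges incident to that node and the classes of the node and its neighbours. The occurrence of named nodes also depends only on near facts. So validation depends only on near facts, and every $\preceq$-repair agrees with $G$ on all other facts. We check the conditions that $S^+$ and $S^-$ impose on those other facts directly against $G$.

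Form a structure whose elements are the nodes of $U$ and the near facts of $U$. Two binary relations link each fact to its first and second argument. Unary relations record

- each individual node of $M$,
- whether an element is a fact, and which class or property name of $\mathcal C$ it carries, if any, and
- membership of a fact in $G$, $S^+$ and $S^-$.

After removing $M$, every fact is adjacent to at most one node, so the remainder is a forest. The treewidth is therefore at most $|M|+1$.

Since the shapes graph is fixed and flat, there is a fixed first-order formula $\mathit{valid}(D)$ stating that $D$ is a set of near facts such that $G\triangle D$ is a repair. Another such formula, $\mathit{fits}(D)$, states that $G\triangle D$ contains the near facts of $S^+$ and none of the near facts of $S^-$.

For $\subseteq$-repairs, we evaluate the MSO sentence

$$\exists D\,\big(\mathit{valid}(D)\wedge\mathit{fits}(D)\wedge\neg\exists D'\,(D'\subsetneq D\wedge\mathit{valid}(D'))\big).$$

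For $\leq$-repairs, we compute the least size of a set satisfying $\mathit{valid}$ and the least size of a set satisfying $\mathit{valid}\wedge\mathit{fits}$. We accept iff both exist and are equal. ∎
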